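\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\h}{\mathrm{h}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Families of cubic Thue equations\\ and three points on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levesque and Waldschmidt bounded effectively the solutions of the Thue
inequalities obtained by twisting a cubic form of negative discriminant by the
units of its field. We give a short proof of their theorem. Each solution
produces three collinear points in the complex plane, and the bound follows,
with no division into cases, by applying a theorem of Baker to two angles.
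\end{abstract}

\section{Statements}\label{S:Statements}

Let
\[
F(X,Y)=a_0(X-\alpha Y)(X-\alpha'Y)(X-\overline{\alpha'}\,Y)\in\Z[X,Y]
\]
be an irreducible cubic form, where $\alpha$ is real and $\alpha'$ is not.
Put $K=\Q(\alpha)\subset\R$, and write $u\mapsto u'$ for the embedding of $K$
into $\C$ which sends $\alpha$ to $\alpha'$. A unit $\epsilon>1$ of $K$ gives
rise to the forms
\[
F_n(X,Y)=a_0\bigl(X-\epsilon^n\alpha Y\bigr)
\bigl(X-{\epsilon'}^n\alpha'Y\bigr)
\bigl(X-\overline{{\epsilon'}^n\alpha'}\,Y\bigr)\qquad(n\in\Z).
\]
We shall prove the main result of \cite{LW2}, which reads as follows.

\begin{theorem}[Levesque and Waldschmidt]\label{T:main}
One can compute effectively, from $F$ alone, two positive constants $\kappa_1$
and $\kappa_2$ with the following property. If $k\ge1$, $n$, $x$, $y$ are
rational integers with
\begin{equation}\label{E:hyp}
\epsilon^n\alpha\notin\Q,\qquad xy\ne0,\qquad |F_n(x,y)|\le k,
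\end{equation}
then
\[
\max\bigl\{\epsilon^{|n|},\,|x|,\,|y|\bigr\}\le\kappa_1k^{\kappa_2}.
\]
\end{theorem}

\begin{corollary}
For a given $k$, only finitely many triples $(n,x,y)\in\Z^3$ satisfy
\eqref{E:hyp}, and they can be listed effectively.
\end{corollary}

Finiteness was first obtained in \cite{LW1}, ineffectively, from the subspace
theorem. The effective proof in \cite{LW2} reduces to $a_0=1$ and to $n$ large
and positive, quoting the bound for a single Thue equation when $n$ is small.
It then distinguishes the two signs of an auxiliary exponent, and three cases
according to which terms of Siegel's identity dominate. Transcendence
estimates are applied to three sines and to one further linear form.
Theorem~\ref{T:main} is also contained in the more general results of
\cite{LW3} and \cite{LW4}, whose proofs are more elaborate.

The simplification here comes from a symmetry. With $\gamma=\epsilon^n\alpha$
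and $\beta=x-\gamma y$, the points $1$, $\gamma'/\gamma$, $\beta'/\beta$ are
collinear. This property survives if we permute the three points or divide
them by one of them. We can therefore arrange them in a convenient order, and
all the cases become one. Besides Dirichlet's unit theorem and the basic rules
for heights, we quote only Baker's 1973 estimate for linear forms in
logarithms, which is weaker than the estimate quoted in \cite{LW2}.

Several ingredients are borrowed. The factorization \eqref{E:beta} and the use
of linear forms in logarithms to bound a sine from below are in \cite{LW2},
and $\gamma$ and $\beta$ already play parallel roles in parts of \cite{LW3}.
The collinearity is a geometric form of Siegel's identity, and the first step
of \S\ref{S:Proof} is in substance the argument of Baker and Feldman
\cite{Ba,Fe} for one Thue equation. Terms of a complex geometric progression
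lying on a line also occur in the study of multiplicities of linear
recurrences \cite{BT,Be}.

\section{Elementary estimates}\label{S:Elementary}

The unit $\epsilon$ is a power $\epsilon_0^r$, $r\ge1$, of the fundamental unit
$\epsilon_0>1$ of $K$. Replacing $(\epsilon,n)$ by $(\epsilon_0,rn)$ changes
neither $F_n$ nor $\epsilon^{|n|}$, so we take $\epsilon=\epsilon_0$. This unit
is effectively computable from $F$, and so are the positive constants
$\kappa_3,\dots,\kappa_8$ below.

Let $L\subset\C$ be the Galois closure of $K$. It has degree $6$ and is stable
under complex conjugation. The absolute logarithmic height $\h$ takes the same
value at conjugate numbers, equals $\log|u|$ at a nonzero rational integer $u$,
and satisfies
\begin{gather*}
\h(uv)\le\h(u)+\h(v),\qquad \h(u\pm v)\le\h(u)+\h(v)+\log2,\\
\h(u^m)=|m|\,\h(u),\qquad \bigl|\log|u|\bigr|\le6\,\h(u)
\end{gather*}
for $u,v\in L^\times$ and $m\in\Z$ (see \cite[Chap.~3]{W}).

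Fix a solution of \eqref{E:hyp} and put
\[
\gamma=\epsilon^n\alpha,\qquad\beta=x-\gamma y.
\]
Then $a_0\beta$ is a nonzero algebraic integer, of norm $a_0^2F_n(x,y)$. Choose
$\ell\in\Z$ so that the algebraic integer $\eta=a_0\beta\epsilon^{-\ell}$
satisfies $1\le|\eta|<\epsilon$. From $|\eta|\,|\eta'|^2\le a_0^2k$ we get
$|\eta'|^2\le a_0^2k$, hence $\h(\eta)\le\frac13\log(\epsilon a_0^2k)$. With
$\xi=\eta/a_0$ and a suitable $\kappa_3\ge1$, we thus have
\begin{equation}\label{E:beta}
\beta=\epsilon^\ell\xi,\qquad \max\{\h(\alpha),\h(\xi)\}\le\frac H2,
\qquad\text{where}\quad H=\kappa_3\log(3k)\ge1.
\end{equation}

Put $\omega=\epsilon/\epsilon'$ and $\rho=\log|\omega|$. Since
$\epsilon|\epsilon'|^2=1$, we have $\rho=\frac32\log\epsilon>0$. Each of the
three points
\begin{equation}\label{E:points}
1,\qquad
\frac{\gamma'}{\gamma}=\frac{\alpha'}{\alpha}\,\omega^{-n},\qquad
\frac{\beta'}{\beta}=\frac{\xi'}{\xi}\,\omega^{-\ell}
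\end{equation}
is a power of $\omega$ multiplied by an element of $L^\times$ of height at most
$H$. In what follows, a \emph{line} is a straight line in the plane $\C$.

\begin{lemma}\label{L:line}
The points \eqref{E:points} are distinct and lie on a line which avoids $0$.
\end{lemma}

\begin{proof}
Being irrational, $\gamma$ generates the cubic field $K$. So $\Q(\gamma')$
contains $\alpha'$, and $\gamma'/\gamma$ is not real. The line through $1$ and
$\gamma'/\gamma$ therefore meets $\R$ only at $1$. Dividing
$\beta'=x-\gamma'y$ by $\beta$ gives
\[
\frac{\beta'}{\beta}=t+(1-t)\,\frac{\gamma'}{\gamma},
\qquad\text{with}\quad t=\frac x\beta,\quad 1-t=-\frac{\gamma y}{\beta}.
\]
The number $t$ is real, and it differs from $0$ and $1$ because $xy\ne0$.
\end{proof}

For $z\in\C^\times$, write
\[
s(z)=\frac{|\operatorname{Im}z|}{|z|}=|\sin(\arg z)|.
\]

\begin{lemma}\label{L:angles}
If $1$, $v$, $w$ are distinct points of a line which avoids $0$, then
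\[
0<s\Bigl(\frac{w}{v-1}\Bigr)\le\frac1{|w|}
\qquad\text{and}\qquad
0<s\Bigl(\frac wv\Bigr)\le\frac1{|v|}+\frac1{|w|}.
\]
\end{lemma}

\begin{proof}
For $z$ on the line, $(z-1)/(v-1)$ is real. So $z/(v-1)$ and $1/(v-1)$ have the
same imaginary part, whence
\[
s\Bigl(\frac z{v-1}\Bigr)=\frac{s(v-1)}{|z|}.
\]
As the line is not $\R$, we have $0<s(v-1)\le1$, and $z=w$ gives the first
assertion. Taking $z=w$ and $z=v$, and using
$|\sin(a-b)|\le|\sin a|+|\sin b|$, we get the upper bound for $s(w/v)$.
Finally, if $w/v$ were real, the line through $v$ and $w$ would contain $0$.
\end{proof}

\section{Diophantine tool}\label{S:Tool}

We need Baker's theorem \cite{Ba} for three logarithms, the last of which has
coefficient $1$. A statement of that theorem in terms of the height $\h$ is
given in \cite[Theorem~1.2]{Bu}.

\begin{proposition}[Baker]\label{P:Baker}
Given nonzero algebraic numbers $\alpha_1,\alpha_2$, an integer $d\ge1$ and a
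real number $\delta>0$, one can compute effectively a constant $c>0$ for which
the following holds. Let $\alpha_3$ be a nonzero algebraic number of degree at
most $d$, let $b_1,b_2\in\Z$, and put
\[
\Lambda=b_1\log\alpha_1+b_2\log\alpha_2+\log\alpha_3,
\]
the logarithms having their principal values. If $\Lambda\ne0$, then
\[
-\log|\Lambda|\le\delta\max\{|b_1|,|b_2|\}+c\,\bigl(1+\h(\alpha_3)\bigr).
\]
\end{proposition}

We use it through a variant of \cite[Corollary~2]{LW2} which keeps track of the
height.

\begin{corollary}\label{C:sine}
For each $\delta>0$ there is a constant $C(\delta)>0$, effectively computable
from $F$ and $\delta$, such that
\[
-\log s(\mu\omega^m)\le\delta m+C(\delta)\bigl(1+\h(\mu)\bigr)
\]
for all $\mu\in L^\times$ and all integers $m\ge0$ with $s(\mu\omega^m)>0$.
\end{corollary}

\begin{proof}
Write $\mu\omega^m=\pm|\mu\omega^m|\,e^{i\theta}$ with $0<|\theta|\le\pi/2$, so
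that $s(\mu\omega^m)=|\sin\theta|\ge|2\theta|/\pi$. Since
$e^{2i\theta}=(\omega/\overline\omega)^m(\mu/\overline\mu)$, there is an
integer $b$ with
\[
2i\theta=b\log(-1)+m\log(\omega/\overline\omega)+\log(\mu/\overline\mu).
\]
Here $\log(-1)=i\pi$, while $2i\theta$ and the other two logarithms have
modulus at most $\pi$. Hence $|b|\le m+2$. Moreover $\mu/\overline\mu$ lies in
$L$ and has height at most $2\h(\mu)$. It remains to apply
Proposition~\ref{P:Baker} with $d=6$ and $\Lambda=2i\theta$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:Proof}

List the points \eqref{E:points} so that their exponents $0,-n,-\ell$ are in
nondecreasing order, and divide all three by the first. By Lemma~\ref{L:line},
we obtain three distinct points
\[
1,\qquad v=\lambda\omega^p,\qquad w=\mu\omega^q
\]
on a line which avoids $0$. Here $0\le p\le q$, and $\lambda,\mu\in L^\times$
have height at most $2H$. In particular,
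\begin{equation}\label{E:size}
\log|v|\ge\rho p-12H,\qquad \log|w|\ge\rho q-12H.
\end{equation}
Since $q$ is the difference between the largest and the smallest of
$0,-n,-\ell$, we also have
\begin{equation}\label{E:nl}
\max\{|n|,|\ell|\}\le q.
\end{equation}
We now compare each of the two bounds of Lemma~\ref{L:angles} with
Corollary~\ref{C:sine}.

\medskip
\noindent\textbf{First step: a bound for $q$ in terms of $p$.}
The number $w/(v-1)$ is the product of $\omega^q$ and $\mu/(v-1)$, and
\[
\h\Bigl(\frac{\mu}{v-1}\Bigr)\le\h(\mu)+\h(\lambda)+p\,\h(\omega)+\log2
\le p\,\h(\omega)+5H.
\]
By \eqref{E:size}, Lemma~\ref{L:angles} and Corollary~\ref{C:sine} with
$\delta=\rho/2$,
\[
\rho q-12H\le-\log s\Bigl(\frac w{v-1}\Bigr)
\le\frac\rho2\,q+C(\rho/2)\bigl(p\,\h(\omega)+6H\bigr).
\]
Therefore
\begin{equation}\label{E:q}
q\le\kappa_4(p+H).
\end{equation}

\medskip
\noindent\textbf{Second step: a bound for $p$.}
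We have $w/v=(\mu/\lambda)\,\omega^{q-p}$ with $\h(\mu/\lambda)\le4H$. As
$q\ge p$, Lemma~\ref{L:angles} and \eqref{E:size} give
$0<s(w/v)\le2e^{12H-\rho p}$. Corollary~\ref{C:sine} with
$\delta=\rho/(2\kappa_4)$, followed by \eqref{E:q}, yields
\[
\rho p-13H\le-\log s\Bigl(\frac wv\Bigr)\le\delta q+5C(\delta)H
\le\frac\rho2\,(p+H)+5C(\delta)H.
\]
Thus $p\le\kappa_5H$. By \eqref{E:nl} and \eqref{E:q}, it follows that
\[
\max\{|n|,|\ell|\}\le\kappa_6H.
\]

\medskip
\noindent\textbf{Conclusion.}
The numbers $\gamma=\epsilon^n\alpha$ and $\beta=\epsilon^\ell\xi$ now have
height at most $\kappa_7H$, and so do $\gamma'$ and $\beta'$. Since
$\gamma'\ne\gamma$, we may write
\[
y=\frac{\beta'-\beta}{\gamma-\gamma'},\qquad x=\beta+\gamma y.
\]
Hence $\log|y|=\h(y)$, $\log|x|=\h(x)$ and $|n|\log\epsilon$ are all at most
$\kappa_8H=\kappa_3\kappa_8\log(3k)$. Theorem~\ref{T:main} follows, with
$\kappa_2=\kappa_3\kappa_8$ and $\kappa_1=3^{\kappa_2}$. \qed

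\begin{thebibliography}{99}

\bibitem{Ba}
A.~Baker, \emph{A sharpening of the bounds for linear forms in logarithms II},
Acta Arith. \textbf{24} (1973), 33--36.

\bibitem{Be}
F.~Beukers, \emph{The zero-multiplicity of ternary recurrences},
Compositio Math. \textbf{77} (1991), 165--177.

\bibitem{BT}
F.~Beukers and R.~Tijdeman, \emph{On the multiplicities of binary complex
recurrences}, Compositio Math. \textbf{51} (1984), 193--213.

\bibitem{Bu}
Y.~Bugeaud, $B'$, arXiv:2209.00275.

\bibitem{Fe}
N.~I.~Feldman, \emph{An effective refinement of the exponent in Liouville's
theorem} (in Russian), Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971),
973--990.

\bibitem{LW1}
C.~Levesque and M.~Waldschmidt, \emph{Familles d'\'equations de Thue--Mahler
n'ayant que des solutions triviales}, arXiv:1312.7202.

\bibitem{LW2}
C.~Levesque and M.~Waldschmidt, \emph{Families of cubic Thue equations with
effective bounds for the solutions}, arXiv:1312.7204.

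\bibitem{LW3}
C.~Levesque and M.~Waldschmidt, \emph{Solving simultaneously Thue equations in
the almost totally imaginary case}, arXiv:1505.06653.

\bibitem{LW4}
C.~Levesque and M.~Waldschmidt, \emph{Families of Thue equations associated
with a rank one subgroup of the unit group of a number field},
arXiv:1701.01230.

\bibitem{W}
M.~Waldschmidt, \emph{Diophantine Approximation on Linear Algebraic Groups},
Grundlehren Math. Wiss. \textbf{326}, Springer, Berlin, 2000.

\end{thebibliography}

\end{document}
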